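\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theoremmain}{Theorem}
\renewcommand{\thetheoremmain}{\Alph{theoremmain}}
\numberwithin{equation}{subsection}
\makeatletter
\let\c@subsubsection\c@equation
\renewcommand{\paragraph}{\@startsection{paragraph}{4}{\z@}{1ex}%
  {-\fontdimen2\font}{\normalfont\bfseries}}
\makeatother
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\ee}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\fd}{\mathfrak d}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\covol}{covol}
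\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[sLag fibrations in all twistor families]{A two-term count of special
Lagrangian fibrations in all twistor families of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Filip proved that a generic twistor family of K3 surfaces contains
$CV^{20}+O(V^{20-\delta})$ elliptic fibrations of volume at most $V$, and half
as many special Lagrangian ones. Bergeron and Matheus showed that any
$\delta<4/697633$ is admissible. We obtain every $\delta<5/3$, and show that no
$\delta>2$ is possible. We also remove the genericity assumption. In an
arbitrary family the count has an explicit second term of order $V^{19}$, which
is nonzero exactly when the very general member has positive Picard number.
The proofs combine a theta series, the geometry of numbers, and exponential
sums from the sphere problem.
\end{abstract}

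\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivations}

\paragraph{Twistor families}
A Ricci-flat K\"ahler metric on a K3 surface is compatible with a two-sphere of
complex structures, called its twistor family. A torus fibration which is
holomorphic at a pair of antipodal points is special Lagrangian along the
equator between them. The volume of the fibration is the area of a fiber.

\paragraph{The known count}
Filip \cite{Filip} viewed these fibrations as the K3 counterpart of the
cylinders of closed trajectories in a rational billiard. Call a family
\emph{generic} if each member containing a $(-2)$-curve has Picard number one.
He proved that a generic family has $CV^{20}+O(V^{20-\delta})$ elliptic
fibrations of volume at most $V$, and that they equidistribute on the sphere.
The proof uses mixing on a homogeneous space of dimension $231$, and Bergeron
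and Matheus \cite{BM} extracted from it the range $\delta<4/697633$.

\paragraph{Two questions}
The first question is how large the error really is. The second, asked in
\cite[\S1.2, \S1.5]{Filip}, is what happens without genericity. In that case
some isotropic classes fail to be nef, and so do not come from fibrations. We
answer the second question, and for the first we confine the supremum of the
admissible $\delta$ to the interval $[5/3,2]$.

\subsection{Results}

Let $\Lambda$ be the even unimodular lattice of signature $(3,19)$ and let
$P\subset\Lambda_\bR$ be a positive-definite $3$-plane. Write $v=v_++v_-$ with
$v_+\in P$ and $v_-\in P^\perp$, and put a Euclidean norm on $\Lambda_\bR$ by
$|v|^2=v_+^2-v_-^2$. When $v_+\ne0$, the point $\dot v=v_+/|v_+|$ lies on the
unit sphere $\bS^2$ of $P$. Throughout, $\psi$ is a smooth real function on
$\bS^2$ with mean value $\bar\psi$. The number $\eps>0$ is arbitrarily small,
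and implied constants may depend on $P$, $\psi$ and $\eps$.

We start with the lattice count.

\begin{theoremmain}\label{thm:A}
For every $P$, the sum over primitive isotropic $e\in\Lambda$ satisfies
\[
 \sum_{|e_+|\le V}\psi(\dot e)=C\,\bar\psi\,V^{20}+O\big(V^{55/3+\eps}\big),
 \qquad C=\frac{97280}{174611\,\zeta(11)}.
\]
\end{theoremmain}

Now let $(X_u)_{u\in\bS^2}$ be a twistor family. Identify the second cohomology
with $\Lambda$, let $P$ be the span of the K\"ahler classes, and scale the
metric so that $X_u$ has K\"ahler class $u$. Set
\[
 \Lambda_0=\Lambda\cap P^\perp,\qquad \rho=\operatorname{rank}\Lambda_0 .
\]
Then $\Lambda_0=\NS(X_u)$ for all but countably many $u$. Generic families have
$\rho=0$, and $\rho=19$ holds only for the countably many rational planes $P$.

\begin{theoremmain}\label{thm:B}
In every twistor family, the number $N(V)$ of elliptic fibrations of volume at
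most $V$ on members of the family satisfies
\[
 N(V)=C\,V^{20}-C_1(\Lambda_0)\,V^{19}+O\big(V^{\theta+\eps}\big),
 \qquad
 \theta=\begin{cases}55/3&\text{if }\rho\le18,\\ 56/3&\text{if }\rho=19.\end{cases}
\]
The constant $C_1(\Lambda_0)$ is given by the series \eqref{eq:C1} and depends
only on the isometry class of $\Lambda_0$. It is zero if $\rho=0$ and positive
otherwise.

If a fibration on $X_u$ is counted with weight $\psi(u)$, the same formula
holds with both main terms multiplied by $\bar\psi$.
\end{theoremmain}

As in \cite{Filip}, a special Lagrangian fibration is counted once for its
whole equator, without an orientation.

\begin{theoremmain}\label{thm:C}
In every twistor family, the number of special Lagrangian fibrations of volume
at most $V$ is
\[
 \tfrac12C\,V^{20}-\tfrac12C_1(\Lambda_0)\,V^{19}+O\big(V^{\theta+\eps}\big).
\]
If each is weighted by the mean of $\psi$ over its equator, the same formula
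holds with both main terms multiplied by $\bar\psi$.
\end{theoremmain}

Thus for $\rho>0$ the one-term asymptotic holds with $\delta=1$ and with no
larger value. For $\rho=0$ it holds with every $\delta<5/3$. The next statement
limits any further improvement.

\begin{theoremmain}\label{thm:D}
Let $\varphi(V)>0$ tend to $0$ as $V\to\infty$. There is a residual set of
planes $P$ whose twistor families are generic and satisfy
$N(V)-CV^{20}\ne O(\varphi(V)V^{18})$.
\end{theoremmain}

\paragraph{Origin of the second term}
Suppose that $\kappa\in\Lambda_0$ has $\kappa^2=-4$. If $e'$ is isotropic and
$e'\cdot\kappa=1$, then $r=e'+\kappa$ has square $-2$ and is effective on
$X_u$ for $u=\dot e'$. The class $e=e'+r$ is primitive and isotropic, but
$e\cdot r=-1$, so it is not the class of a fiber. Only one linear condition was
imposed on $e'$, which explains the order $V^{19}$.

\subsection{Proofs of Theorems \ref{thm:B}, \ref{thm:C} and \ref{thm:D}}

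These deductions use Theorem \ref{thm:A}, the geometry recalled in
Section \ref{sec:K3}, and Theorem \ref{thm:obstructed}.

\paragraph{Proof of Theorem \ref{thm:B}}
By Proposition \ref{prop:fibrations}, the elliptic fibrations in the family
correspond to the primitive isotropic $e$ which are not obstructed in the sense
of Definition \ref{def:obstructed}. The fibration attached to $e$ lives on
$X_{\dot e}$ and has volume $|e_+|$. Theorem \ref{thm:obstructed} counts the
obstructed vectors, and subtracting it from Theorem \ref{thm:A} gives the
formula.

The series \eqref{eq:C1} has positive terms, and it is empty when $\rho=0$. If
$\rho>0$, take a primitive $\kappa\in\Lambda_0$ and write $\kappa^2=-2n$. By
\S\ref{ssec:twistor} we have $n\ge2$, so $(\kappa,n,1,n-1)$ indexes a term of
the series. \qed

\paragraph{Proof of Theorem \ref{thm:C}}
Hyperk\"ahler rotation \cite[\S2.3]{Filip} matches each special Lagrangian
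fibration with two elliptic fibrations of the same volume, one at each pole
$\pm u$ of its equator. The mean of $\psi$ over the equator $u^\perp$ is a
smooth even function of $u$ with mean value $\bar\psi$. Apply
Theorem \ref{thm:B} to this function and divide by two. \qed

\paragraph{Proof of Theorem \ref{thm:D}}
Let $N_P(V)$ be the count of Theorem \ref{thm:A} with $\psi=1$. The planes of
generic families form a residual set, and for them $N(V)=N_P(V)$; see
\cite[\S1.3, \S2.2]{Filip}. It is therefore enough to show that each set
\[
 F_j=\{P:\ |N_P(V)-CV^{20}|\le j\varphi(V)V^{18}\text{ for all }V\ge j\}
\]
is nowhere dense. If not, its closure contains a rational plane $P_0$. For this
plane all the numbers $|e_+|^2$ lie in $D^{-1}\bZ$, for some integer $D\geq1$.
When $V^2\notin D^{-1}\bZ$ the function $P\mapsto N_P(V)$ is constant near
$P_0$, so $P_0$ satisfies the inequality defining $F_j$ at all such $V\ge j$.
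Take $V_1^2=(i+\frac13)/D$ and $V_2^2=(i+\frac23)/D$ with $i$ a large integer.
Then $N_{P_0}(V_1)=N_{P_0}(V_2)$ while $V_2^{20}-V_1^{20}\gg V_1^{18}$, a
contradiction. \qed

\subsection{Analogies}

The proof of Theorem \ref{thm:A} treats the projections $e_+$ like the points
of a lattice in a three-dimensional ball. The nineteen negative directions
supply a factor $V^{17}$ in every estimate.

\begin{center}
\begin{tabular}{lll}
\toprule
 & \textbf{Sphere problem} & \textbf{Isotropic vectors}\\
\midrule
Main term & $V^3$ & $V^{17+3}$\\
Frequencies & $w\in\bZ^3$ & $w\in\Lambda$ very close to $P$\\
Error forced by jumps & $V$ & $V^{17+1}$\\
Chen--Vinogradov method & $V^{4/3+\eps}$ & $V^{17+4/3+\eps}$\\
\bottomrule
\end{tabular}
\end{center}

The method of Chen \cite{Chen} and Vinogradov \cite{Vin} needs the squared
lengths of the frequencies to be integers, whereas $P$ is usually irrational.
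It applies nonetheless, because for $w$ very close to $P$ the number $|w_+|^2$
is very close to the integer $w^2$. Moreover, such $w$ are either too few to
matter, or all lie in one positive-definite ternary sublattice.

\subsection{Remarks and References}

The closest earlier results are those of \cite{Filip} and \cite{BM}. Kachru,
Tripathy and Zimet \cite{KTZ} rederived the order of growth and the
equidistribution by a physical argument, without an error exponent. The
constant $C$ is evaluated in \cite{Filip} up to a rational factor. Our value
has the same factor $\zeta(11)^{-1}$, but not the power of $\pi$ stated there:
in \eqref{eq:C} the powers of $\pi$ cancel.

Applying a Farey dissection to a theta series is the classical circle method of
Hardy and Kloosterman. See Heath-Brown \cite{HB96} for smoothly weighted counts
on quadrics, \cite{BGHM} for theta series combined with the geometry of numbers,
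and Kelmer--Yu \cite{KY} for an approach to light cones of signature $(n,1)$
through Eisenstein series.

For the sum of three squares, the exponential sum bound that we need is
essentially \cite[Lemma 3.1]{CI} of Chamizo and Iwaniec. Fixed rational
ellipsoids are treated in \cite{CCU}. The idea of merging two variables before
applying Cauchy's inequality is taken from this line of work. We give a proof
because the bound must be uniform over all ternary lattices. The description of
elliptic fibrations by nef classes goes back to Piatetski-Shapiro and
Shafarevich \cite{PSS}.

\paragraph{Further work}
In the sphere problem the exponent $4/3$ has been lowered with the help of the
class number formula \cite{CI,HB99,BK}. We do not know whether these gains
carry over to all planes $P$. We also do not know whether $\theta=55/3$ is
admissible in Theorem \ref{thm:B} when $\rho=19$.

\paragraph{Paper Outline}
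Section \ref{sec:K3} translates fibrations into lattice terms.
Section \ref{sec:counting} proves a summation formula and reduces
Theorem \ref{thm:A} to a bound on a dual sum. Section \ref{sec:obstructions}
counts the obstructed vectors. The bound on the dual sum is proved in
Section \ref{sec:exp}.

\section{Background on K3 surfaces}\label{sec:K3}

This section identifies the isotropic vectors which are classes of fibers. The
material is classical; a general reference is \cite{Huy}.

\subsection{Twistor families}\label{ssec:twistor}

The real and imaginary parts of the holomorphic $2$-form of $X_u$ span
$u^\perp\cap P$. Hence
\[
 \NS(X_u)=\{v\in\Lambda:\ v_+\in\bR u\}.
\]
A \emph{root} is a vector $r\in\Lambda$ with $r^2=-2$. By Riemann--Roch, if a
root $r$ lies in $\NS(X_u)$ then one of $\pm r$ is effective. So
$r\cdot u\ne0$, and $r$ is effective exactly when $r\cdot u>0$. In particular
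$\Lambda_0$ contains no roots.

The space $H^{1,1}_\bR(X_u)$ has signature $(1,19)$. Two nonzero classes in the
closure of its positive cone therefore have nonnegative product, and the
product vanishes only if they are proportional.

\subsection{Elliptic fibrations}

An elliptic fibration is a holomorphic map onto a curve whose general fiber is
connected of genus one, up to isomorphism of the base. No section is required.

\begin{definition}\label{def:obstructed}
A primitive isotropic $e\in\Lambda$ is \emph{obstructed} by a root $r$ if
$r\cdot e<0$ and $r_+=\lambda e_+$ for some $\lambda>0$. We call $\lambda$ the
\emph{slope} of the obstruction.
\end{definition}

\begin{proposition}\label{prop:fibrations}
Taking the class of a fiber is a bijection from the elliptic fibrations on
members of a twistor family to the unobstructed primitive isotropic vectors.
The fibration with class $e$ lives on $X_{\dot e}$ and has volume $|e_+|$.
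\end{proposition}

\begin{proof}
Let $e$ be unobstructed and put $u=\dot e$. The class of an irreducible curve
on $X_u$ is an effective root or lies in the closed positive cone. In both
cases its product with $e$ is nonnegative.

By Riemann--Roch the line bundle with class $e$ has at least two independent
sections. Write $e=M+F$ for the moving and fixed parts. From $e^2=0$ we get
$e\cdot M=0$. Since $M^2\ge0$, the class $M$ is a positive multiple of $e$, and
an integer multiple because $e$ is primitive. Then $F\cdot u\le0$, so $F=0$. Two
members of the linear system without a common component are disjoint, and they
define a map to $\mathbb P^1$. Its fibers are connected by Stein factorization
and primitivity, and have arithmetic genus one by adjunction. Their volume is
$e\cdot u=|e_+|$.

Conversely, the fiber class of an elliptic fibration on $X_u$ is a positive
multiple of a primitive isotropic $e$ with $\dot e=u$. It has nonnegative
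product with every effective class, so $e$ is unobstructed. The given fibration
and the one constructed from $e$ contract each other's fibers, since $e^2=0$.
Hence they coincide.
\end{proof}

\section{Counting}\label{sec:counting}

This section proves Theorem \ref{thm:A}, assuming one estimate from
Section \ref{sec:exp}. The summation formula is stated with an additive twist,
which is needed in Section \ref{sec:obstructions}.

\subsection{Some preliminaries}\label{ssec:prelim}

\subsubsection{Notation}
Put $q(v)=v^2/2$ and $\ee(x)=\exp(2\pi ix)$. Fourier transforms are taken with
the kernel $\ee(-v\cdot w)$ and Euclidean measure. The lattice $\Lambda$ is then
self-dual and has covolume one. By linearity we assume $0\le\psi\le1$. We take
$V$ large, and allow $\eps$ to change from line to line.

\subsubsection{Lattice points}
We use the following standard facts, together with Minkowski's theorems.
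\begin{enumerate}
\item[(L1)] In a fixed Euclidean lattice, all nonzero sublattices have covolume
$\gg1$. Indeed, the exterior powers of the lattice are discrete.
\item[(L2)] If $K$ is a lattice of rank $d$ and $B\subset K_\bR$ is a symmetric
convex body, then $\#(B\cap K)\gg_d\vol B/\covol K$. If $B\cap K$ spans $K_\bR$,
then also $\#(B\cap K)\ll_d\vol B/\covol K$. The first bound is the pigeonhole
principle and the second is due to Blichfeldt \cite{Bli}.
\item[(L3)] A definite integral binary quadratic form takes a value $n$ at most
$O_\eps((1+|n|)^\eps)$ times, uniformly in the form. This follows from the
divisor bound for the number of ideals of given norm in a quadratic field.
\end{enumerate}

\subsection{A summation formula}\label{ssec:summation}

\subsubsection{Farey arcs}
Let $R\ge2$ and $Q=\lfloor R\rfloor$. The Farey dissection of order $Q$ divides
$\bR/\bZ$ into arcs $h/c+I_{h,c}$, where $c\le Q$, $h\in(\bZ/c)^\times$, and
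\[
 \Big[-\frac1{2cQ},\frac1{2cQ}\Big]\subset I_{h,c}\subset
 \Big[-\frac1{cQ},\frac1{cQ}\Big].
\]
For $\beta\in I_{h,c}$ set
\[
 z=\beta+iR^{-2},\qquad \tau=h/c+z,\qquad Z=cR^2|z| ,
\]
so that $c\le Z\ll R$. For a function $\Phi$ of $(h,c,z)$ define
\[
 \langle\Phi\rangle=\sum_{c\le Q}c^{-11}\sum_{h\in(\bZ/c)^\times}
 \int_{I_{h,c}}(-iz)^{-19/2}\,\Phi\,d\beta .
\]
Since $\int_\bR|z|^{-3/2}d\beta\ll R$ and $\sum c^{-2}$ converges, we have
\begin{equation}\label{eq:budget}
 |\Phi|\le Z^8\quad\Longrightarrow\quad\langle\Phi\rangle\ll R^{17}.
\end{equation}
So an estimate on a single arc may lose a factor $Z^8$ at no cost.

\subsubsection{The dual terms}
Let $f\colon P\to[0,1]$ be smooth and supported in $|x|\le2R$, and let
$\xi\in P^\perp$. Put $f_z(x)=f(x)\ee(-z|x|^2/2)$, and for $y\in P^\perp$ put
\begin{equation}\label{eq:G}
 G(y)=\ee\Big(-\frac{|y|^2}{2c^2z}\Big)
 =\exp\Big(-\pi(1+i\beta R^2)\frac{R^2|y|^2}{Z^2}\Big).
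\end{equation}
With $\bar h$ the inverse of $h$ modulo $c$, define for $w\in\Lambda$
\[
 S_w=\ee\big(\bar h\,q(w)/c\big)\,\widehat{f_z}(w_+/c)\,G(w_--c\xi).
\]

\begin{proposition}\label{prop:summation}
For every integer $k$,
\[
 \sum_{v\in\Lambda,\ q(v)=k}f(v_+)\,\ee(\xi\cdot v)
 =\Big\langle\ee(k\tau)\sum_{w\in\Lambda}S_w\Big\rangle .
\]
\end{proposition}

\begin{proof}
The series $\Theta(\tau)=\sum_vf(v_+)\ee(-\tau q(v)+\xi\cdot v)$ converges
absolutely. The left side is the integral of $\ee(k\tau)\Theta(\tau)$ over one
period of the line $\operatorname{Im}\tau=R^{-2}$. On an arc we have
$\Theta(\tau)=\sum_v\ee(-hq(v)/c)F(v)$, where
\[
 F(v)=f_z(v_+)\,\ee(z|v_-|^2/2+\xi\cdot v)
\]
is a Schwartz function. Poisson summation in each class modulo $c\Lambda$ gives
\[
 \Theta(\tau)=c^{-22}\sum_{w\in\Lambda}\widehat F(w/c)
 \sum_{v\in\Lambda/c\Lambda}\ee\Big(\frac{-hq(v)+v\cdot w}{c}\Big).
\]
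The Gaussian integral over $P^\perp$ yields
$\widehat F(w/c)=(-iz)^{-19/2}\widehat{f_z}(w_+/c)G(w_--c\xi)$. After the shift
$v\mapsto v+\bar hw$, the inner sum becomes
$\ee(\bar hq(w)/c)\sum_v\ee(-hq(v)/c)$. Over each $\bZ_p$ the lattice $\Lambda$
is a sum of eleven hyperbolic planes, and
$\sum_{x,y\bmod c}\ee(-hxy/c)=c$. So the last sum equals $c^{11}$.
\end{proof}

\subsubsection{Two formulas}
Suppose that $\partial^\alpha f\ll_\alpha H^{-|\alpha|}$ for some $0<H\le R$.
Then $\partial^\alpha f_z\ll_\alpha(H^{-1}+R|z|)^{|\alpha|}$, and
$c(H^{-1}+R|z|)\le2Z/H$. Integration by parts gives, for every $j\geq0$,
\begin{equation}\label{eq:decay}
 \widehat{f_z}(w_+/c)\ll_jR^3\,(1+H|w_+|/Z)^{-j}.
\end{equation}
Main terms are evaluated by Fourier inversion of the Gamma integral:
\begin{equation}\label{eq:hankel}
 \int_\bR(-iz)^{-s}\,\ee(-zy/2)\,d\beta=\frac{2\pi^s}{\Gamma(s)}\max(y,0)^{s-1}
 \qquad(s>1,\ y\in\bR).
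\end{equation}

\subsection{The count}\label{ssec:count}

\subsubsection{Setup}\label{sssec:setup}
Take $R=V$, $H=V^{-2/3}$, $k=0$ and $\xi=0$. Let
$f(x)=\chi(|x|)\psi(\dot x)$, where $\chi\colon\bR\to[0,1]$ is smooth and
supported in $[V/4,2V]$, with $\chi^{(j)}\ll_jH^{-j}$ and $\int|\chi'|\le2$.

\subsubsection{Nonzero frequencies}
Theorem \ref{thm:dual} states that $\sum_{w\ne0}S_w\ll V^{4/3+\eps}Z^8$. By
\eqref{eq:budget}, these terms contribute $O(V^{55/3+\eps})$ in
Proposition \ref{prop:summation}.

\subsubsection{The zero frequency}
We have $S_0=\int_Pf(x)\ee(-z|x|^2/2)\,dx\ll V^3$. Replacing each $I_{h,c}$ by
$\bR$ changes $\langle S_0\rangle$ by
$O(\sum_cc^{-10}V^3(cV)^{17/2})=O(V^{12})$. Now apply \eqref{eq:hankel} and the
formula $\sum_{c\le Q}\#(\bZ/c)^\times c^{-11}=\zeta(10)/\zeta(11)+O(V^{-9})$.
Altogether
\begin{equation}\label{eq:smooth}
 \sum_{q(v)=0}f(v_+)=\frac{\zeta(10)}{\zeta(11)}\,
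 \frac{2\pi^{19/2}}{\Gamma(19/2)}\int_Pf(x)|x|^{17}dx+O(V^{55/3+\eps}).
\end{equation}

\subsubsection{Conclusion}
Choose two such functions $\chi^-\le\mathbf 1_{(V/2,V]}\le\chi^+$ which differ
only within distance $H$ of the endpoints. Their main terms in
\eqref{eq:smooth} differ by $O(V^{19}H)=O(V^{55/3})$. So \eqref{eq:smooth} also
holds for $\chi=\mathbf 1_{(V/2,V]}$. In this form it holds for all $V>0$, since
the sum is empty for small $V$. Sum it over $V,V/2,V/4,\dots$, and pass to
primitive vectors by M\"obius inversion. The errors form convergent series in
both steps. We obtain Theorem \ref{thm:A} with
\begin{equation}\label{eq:C}
 C=\frac{4\pi}{20}\cdot\frac{2\pi^{19/2}}{\Gamma(19/2)}\cdot
 \frac{\zeta(10)}{\zeta(11)\zeta(20)}=\frac{2^{10}\cdot5\cdot19}{174611\,\zeta(11)}.
\end{equation}
\qed

\section{Obstructions}\label{sec:obstructions}

This section counts the obstructed vectors. Obstructions of irrational slope
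turn out to be rare. Those of rational slope confine $e$ to affine hyperplanes
indexed by vectors of $\Lambda_0$, and these hyperplanes produce the term
$V^{19}$.

\subsection{Statements}

\begin{definition}
A \emph{datum} is a tuple $\fd=(\kappa,a,b,m)$, where $\kappa\in\Lambda_0$ is
primitive, $a,b,m$ are positive integers, $\gcd(a,b)=1$, and the integer
$n=-q(\kappa)$ equals $a(a-bm)$. Let $\cE_\fd$ be the set of primitive
isotropic $e\in\Lambda$ with
\begin{equation}\label{eq:E}
 |e_+|\le V,\qquad e\cdot\kappa=-am,\qquad be+\kappa\in a\Lambda .
\end{equation}
\end{definition}

With $p$ running over primes, define
\begin{equation}\label{eq:C1}
 C_1(\Lambda_0)=\sum_\fd C_\fd,\qquad
 C_\fd=\frac{\pi^{10}}{19\cdot7!}\,\frac{1}{a^{19}\sqrt{2n}}
 \prod_{p\nmid n}(1+p^{-10})\prod_{p\mid m}(1-p^{-10}).
\end{equation}
Put $\sigma=0$ if $\rho\le18$ and $\sigma=1$ if $\rho=19$, so that
$\theta=(55+\sigma)/3$. Every datum has $m<a\le n$ and
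$|\kappa|=\sqrt{2n}<\sqrt2\,a$. By the divisor bound, each $\kappa$ occurs in
$O(n^\eps)$ data. Hence, for $0\le s\le1$,
\begin{equation}\label{eq:data}
 \sum_{\fd:\ A\le a<2A}|\kappa|^{-s}\ll A^{18+\sigma-s+\eps}.
\end{equation}
In particular the series \eqref{eq:C1} converges.

\begin{theorem}\label{thm:obstructed}
The sum of $\psi(\dot e)$ over the obstructed vectors with $|e_+|\le V$ equals
$C_1(\Lambda_0)\,\bar\psi\,V^{19}+O(V^{\theta+\eps})$.
\end{theorem}

\subsection{The shape of an obstruction}

\begin{proposition}\label{prop:shape}\leavevmode
\begin{enumerate}
\item If $r$ obstructs $e$ with slope $\lambda$, then $|r-\lambda e|<\sqrt2$.
\item A primitive isotropic $e$ with $|e_+|\le V$ has an obstruction of
rational slope if and only if it lies in some $\cE_\fd$.
\item If $\fd_1\ne\fd_2$ and $\cE_{\fd_1}\cap\cE_{\fd_2}\ne\emptyset$, then
$\kappa_1$ and $\kappa_2$ are linearly independent.
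\end{enumerate}
\end{proposition}

\begin{proof}
Let $r$ obstruct $e$ and put $m=-r\cdot e$. The vector $r-\lambda e$ lies in
$P^\perp$ and has square $-2+2\lambda m>-2$. This proves (1).

Complete $e$ to a basis $e,g$ of $\Lambda\cap(\bQ e+\bQ r)$ and write
$r=xe+yg$. Then $y$ divides $q(r)=-1$, so $e,r$ is also a basis. Since
$q(xe+yr)=-y(mx+y)$, the only roots in this plane are $\pm r$.

If $\lambda=b/a$ in lowest terms, then $\kappa=ar-be$ lies in $\Lambda_0$, and it
is primitive by the previous paragraph. We have $-q(\kappa)=a(a-bm)$ and
$e\cdot\kappa=-am$, so $e\in\cE_{(\kappa,a,b,m)}$. Conversely, if $e\in\cE_\fd$
then $r=(be+\kappa)/a$ satisfies $r^2=-2$, $r\cdot e=-m$ and $r_+=(b/a)e_+$.
This proves (2).

The pair $(e,r)$ determines $\fd$, and $r$ is the only root in the plane spanned
by $e$ and $\kappa$ with $r\cdot e<0$. This proves (3).
\end{proof}

\subsection{Upper bounds}

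\begin{lemma}\label{lem:upper}
Let $1\le\ell\ll V$. Let $\mathcal S\subset\Lambda$ be a set of isotropic
vectors with $|e_+|\le V$, all congruent modulo $\ell\Lambda$. Let $K$ be the
smallest primitive sublattice containing their differences, with rank $d$ and
covolume $\Delta$. If $d\ge5$ then
\[
 \#\mathcal S\ll V^\eps\,(V/\ell)^{d-2}\,\Delta^{-1+2/(d-3)}.
\]
Whatever the value of $d$, if $\mathcal S$ lies in a real affine subspace of
dimension $d'\ge6$ then $\#\mathcal S\ll V^\eps(V/\ell)^{d'-2}$.
\end{lemma}

\begin{proof}
Put $R=V/\ell$ and write $\mathcal S=e_0+\ell\,\mathcal T$ with
$e_0\in\mathcal S$. The set $\mathcal T\subset K$ lies in the ball of radius
$3R$ and spans $K_\bR$. By (L2), the ball of radius $4R$ contains
$O(R^d/\Delta)$ points of $K$. In particular $\Delta\ll V^d$, and
$\#\mathcal S\ll R^4$ if $d\le4$. By (L1), the second claim now follows from the
first.

Let $d\ge5$, and fix a primitive negative-definite sublattice $D\subset\Lambda$
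of rank $19$. The map $K/(K\cap D)\to\Lambda/D$ is injective and does not
increase the quotient norms. By (L1) the source has covolume $\gg1$, so
$\covol(K\cap D)\ll\Delta$. The rank of $K\cap D$ is at least $d-3$. By
Minkowski's second theorem it contains independent vectors $u_1,u_2$ with
$|u_1||u_2|\ll\Delta^{2/(d-3)}$. Let $J=\bZ u_1+\bZ u_2$.

For $e\in\mathcal S$ let $e_J\in J_\bQ$ be its orthogonal projection with respect
to $q$. If $j\in J$, then $e+\ell j$ is isotropic exactly when
$q(e_J+\ell j)=q(e_J)$. The coordinates of $e_J$ have numerators and
denominators of size $V^{O(1)}$. After clearing denominators, (L3) shows that
there are $O(V^\eps)$ such $j$.

So each coset of $J$ contains $O(V^\eps)$ points of $\mathcal T$. The sums $t+j$
with $t\in\mathcal T$, $j\in J$ and $|j|\le R$ therefore take each value
$O(V^\eps)$ times. By (L2),
\[
 \#\mathcal T\cdot R^2\Delta^{-2/(d-3)}\ll V^\eps R^d/\Delta .\qedhere
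\]
\end{proof}

Let $\bar\Lambda=\Lambda/\Lambda_0$, with the quotient norm, and write $\bar v$
for the image of $v$. The map $\bar v\mapsto v_+$ is injective on $\bar\Lambda$.
A given $\bar e$ has $O(V^\rho)$ isotropic preimages with $|e_+|\le V$. By
Lemma \ref{lem:upper}, it has $O(V^{\rho-2+\eps})$ of them if $\rho\ge6$.

\begin{proposition}[Irrational slopes]\label{prop:irrational}
The number of $e$ with $|e_+|\le V$ which have an obstruction of irrational
slope is $O(V^{18+\eps})$.
\end{proposition}

\begin{proof}
Let $s=22-\rho$ be the rank of $\bar\Lambda$. For a line $l\subset P$ through
the origin, let $\bar\Lambda_l=\{\bar v:v_+\in l\}$ and let $d(l)$ be its rank.
Distinct lines give lattices which meet only in $0$.

Suppose $r$ obstructs $e$ with irrational slope $\lambda$, and let $l=\bR e_+$.
Then $\bar e$ and $\bar r$ are independent vectors of $\bar\Lambda_l$. By
Proposition \ref{prop:shape}(1),
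\[
 |\bar e\wedge\bar r|=|\bar e\wedge(\bar r-\lambda\bar e)|\le2V .
\]
So $d(l)\ge2$, and $\bar\Lambda_l$ has a nonzero vector of length $O(V^{1/2})$.
From now on we consider only lines with these two properties.

Take any family of such lines with $d(l)\le d$, whose lattices all lie in one
sublattice of rank at most $s'$, where $s'>d$. The number of these lines whose
shortest vector has length in $[B,2B)$ is $O(B^{s'})$, because that vector
determines the line. Each of them carries $O((V/B)^d)$ vectors of length at most
$2V$. Summing over dyadic $B\ll V^{1/2}$, the family accounts for
$O(V^{(s'+d)/2})$ vectors $\bar e$.

We apply this twice. The lines with $d(l)\le s/3$ occur only if $s\ge6$, and
give the exponent $2s/3$. The lines with $d(l)>s/3$ lie in a common plane of
$P$, since three independent lines have independent lattices. The preimage of
this plane in $\bar\Lambda$ has rank at most $s-1$, because the projection of
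$\Lambda$ spans $P$. So at most one of these lines has $d(l)>(s-1)/2$. The
others occur only if $s\ge5$, and give the exponent $3(s-1)/4$.

Both exponents are at most $s-2$ whenever they occur, and at most $s-4$ if
$s\ge13$. If $s\le12$ then $\rho\ge10$, and the number of $e$ is
$O(V^{s-2}V^{\rho-2+\eps})$. If $s\ge13$ it is $O(V^{s-4}V^\rho)$. Both bounds
are $O(V^{18+\eps})$. For the one remaining line $l$, the vector $e$ lies in the
$20$-dimensional space $l\oplus P^\perp$, and Lemma \ref{lem:upper} applies.
\end{proof}

\subsection{One hyperplane}

\begin{proposition}\label{prop:hyperplane}
Uniformly over the data with $a\le V^{2/5}$,
\[
 \sum_{e\in\cE_\fd}\psi(\dot e)=C_\fd\,\bar\psi\,V^{19}+O\big(V^\eps(V/a)^{73/4}\big).
\]
\end{proposition}

\begin{proof}
Put $R=V/a$, so that $a\le R^{2/3}$. We first drop the primitivity of $e$, and
replace the bound $V$ in \eqref{eq:E} by $aR'$ for an arbitrary $0<R'\le R$.

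\emph{Change of variables.} Choose $0\le b'<a$ with $bb'\equiv-1\pmod a$. Set
\[
 a'=a-bm,\qquad b''=b'-m(1+bb')/a,\qquad t=ab''+a'b',\qquad k=-b'b''.
\]
Then $n=aa'$ and $a'b'-ab''=m$. It follows that $|k|\le a^2$, that
$t^2+4nk=m^2$, and that
\begin{equation}\label{eq:factor}
 nj^2+tj-k=(aj+b')(a'j+b'').
\end{equation}
The congruence in \eqref{eq:E} says that $e=av+b'\kappa$ with $v\in\Lambda$. The
other conditions become $v\cdot\kappa=t$, $q(v)=k$ and $|v_+|\le R'$.

Put $H=|\kappa|R^{1/4}$, which is $O(R^{11/12})$. The function
$\psi(\dot x)\mathbf 1_{0<|x|\le R'}$ has a smooth majorant and a smooth minorant
$f$ with $\partial^\alpha f\ll_\alpha H^{-|\alpha|}$, which agree with it at
distance more than $H$ from the origin and from the sphere $|x|=R'$. For these
$f$, apply Proposition \ref{prop:summation} with $\xi=\gamma\kappa$, multiply by
$\ee(-t\gamma)$, and integrate over $\gamma\in[0,1]$. This detects
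$v\cdot\kappa=t$. Note that $\ee(k\tau)\ll1$.

\emph{The terms $w\notin\bZ\kappa$.} We claim that their sum is $O(RZ^8)$. If
$Z>H$, then \eqref{eq:G} and \eqref{eq:decay} bound it by
$R^3(Z/H)^3\le R^3(Z/H)^8\le RZ^8$. If $Z\le H$, the same formulas give
\[
 S_w\ll R^3\,(1+H|w-c\gamma\kappa|/Z)^{-23}.
\]
The terms with $|w-c\gamma\kappa|>1$ then sum to $O(R^3(Z/H)^{23})=O(RZ^8)$.
There are $O(1)$ other terms. By (L1) they satisfy
$|w-c\gamma\kappa|\ge|w\wedge\kappa|/|\kappa|\gg1/|\kappa|$, so each is
$O(R^3(Z|\kappa|/H)^8)=O(RZ^8)$. This proves the claim, and by
\eqref{eq:budget} the total contribution is $O(R^{18})$.

\emph{The terms $w=j\kappa$.} Here
$S_w=\ee(-\bar hnj^2/c)\,\widehat{f_z}(0)\,\ee(-n(\gamma-j/c)^2/z)$. Summing over
$j$ in a class modulo $c$ unfolds the integral over $\gamma$ to a Gaussian
integral over $\bR$. We find
\begin{multline*}
 \ee(k\tau)\int_0^1\ee(-t\gamma)\sum_{j\in\bZ}S_{j\kappa}\,d\gamma\\
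 =\frac{(-iz)^{1/2}}{|\kappa|}\,\ee\Big(\frac{zm^2}{4n}\Big)\,\widehat{f_z}(0)
 \sum_{j\bmod c}\ee\Big(\frac{hk-tj-\bar hnj^2}{c}\Big).
\end{multline*}
Let $\nu(d)$ be the number of zeros of \eqref{eq:factor} modulo $d$. Replace $j$
by $hj$ and sum over $h$. By the formula for Ramanujan sums, the finite sum
becomes $c\sum_{d\mid c}\mu(c/d)\nu(d)$, and it is at most $c^2$ in absolute
value. Extending the arcs to $\bR$ and then the sum to all $c$ costs
$O(R^{12})$. By \eqref{eq:hankel} with $s=9$, what remains is
\[
 \frac{\mathfrak S_\fd}{|\kappa|}\,\frac{2\pi^9}{8!}
 \int_Pf(x)\max\Big(|x|^2-\frac{m^2}{2n},0\Big)^8dx,
 \qquad
 \mathfrak S_\fd=\frac1{\zeta(10)}\sum_{d\ge1}\frac{\nu(d)}{d^{10}}\ll1 .
\]
Since $m^2/2n\le a\le R$, deleting $m^2/2n$ costs $O(R^{18})$. Removing the
smoothing costs $O(R^{18}H/|\kappa|)$. So the count without primitivity is
\begin{equation}\label{eq:imprimitive}
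 \frac{\pi^{10}}{19\cdot7!}\,\frac{\mathfrak S_\fd}{|\kappa|}\,\bar\psi\,(R')^{19}
 +O(R^{73/4}).
\end{equation}

\emph{Primitivity.} Suppose $e\in d\Lambda$ satisfies \eqref{eq:E}. Since
$\kappa$ is primitive, $d$ is prime to $a$, and so $d\mid m$. The conditions on
$e/d$ are exactly those for the datum $\fd_d=(\kappa,a,bd,m/d)$, with $R'=R/d$.
By M\"obius inversion and \eqref{eq:imprimitive}, it remains to check that
\begin{equation}\label{eq:euler}
 \sum_{d\mid m,\ (d,a)=1}\mu(d)\,d^{-19}\,\mathfrak S_{\fd_d}
 =\prod_{p\nmid n}(1+p^{-10})\prod_{p\mid m}(1-p^{-10}).
\end{equation}
Put $x=p^{-10}$. The Euler factor of $\mathfrak S_\fd$ at $p$ is
$(1-x)\sum_i\nu(p^i)x^i$. A prime dividing $m$ divides $n$ exactly when it
divides $a$. There are three cases.

If $p\mid n$ and $p\nmid m$, one factor in \eqref{eq:factor} is always a unit at
$p$ and the other has a unit leading coefficient. So $\nu(p^i)=1$, and the Euler
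factor is $1$.

If $p\mid n$ and $p\mid m$, both factors are congruent to the unit $b'$ modulo
$p$. The Euler factor is $1-x$.

If $p\nmid n$, the substitution $y=a'(aj+b')$ shows that $\nu(p^i)$ counts the
zeros of $y(y-m)$ modulo $p^i$. Denote the Euler factor by $D_m$; it depends
only on the power of $p$ in $m$. For $p\nmid m$ we get $D_m=1+x$. For $p\mid m$,
writing $y=py'$ gives $D_m=1-x^2+p^{-19}D_{m/p}$, so the sum over $d$ leaves
$1-x^2$. This proves \eqref{eq:euler}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:obstructed}}

By Propositions \ref{prop:shape} and \ref{prop:irrational}, it suffices to sum
$\psi(\dot e)$ over $\bigcup_\fd\cE_\fd$. The vectors of $\cE_\fd$ are congruent
modulo $a\Lambda$, and their images $\bar e$ are nonzero elements of
$a\bar\Lambda$. So only data with $a\ll V$ matter.

\subsubsection{Large denominators}
The lattice $\Lambda\cap\kappa^\perp$ has rank $21$ and covolume $|\kappa|$. In
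Lemma \ref{lem:upper} for $\mathcal S=\cE_\fd$, either $K$ is this lattice or
$d\le20$. Hence
\[
 \#\cE_\fd\ll V^\eps\big((V/a)^{19}|\kappa|^{-8/9}+(V/a)^{18}\big).
\]
By \eqref{eq:data}, the data with $A\le a<2A$ contribute
\[
 O\big(V^{19+\eps}A^{\sigma-17/9}+V^{18+\eps}A^\sigma\big).
\]
If $\sigma=0$, this is $O(V^{\theta+\eps})$ for all $A\ge V^{2/5}$, as
$\frac25\cdot\frac{17}9>\frac23$. If $\sigma=1$, it is $O(V^{\theta+\eps})$ for
$V^{2/5}\le A\le V^{2/3}$, as $\frac25\cdot\frac89>\frac13$.

For $\sigma=1$ and $a>V^{2/3}$ we bound the union directly. Here $\bar\Lambda$
has rank three, so there are $O(\sum_{a>V^{2/3}}(V/a)^3)=O(V^{5/3})$ choices of
$\bar e$. Each has $O(V^{17+\eps})$ preimages, which gives $O(V^{56/3+\eps})$.

\subsubsection{Small denominators}
For $a\le V^{2/5}$ we use Proposition \ref{prop:hyperplane}. By \eqref{eq:data}
the errors from $A\le a<2A$ sum to $O(V^{73/4+\eps}A^{\sigma-1/4})$. The total
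error is $O(V^{73/4+3\sigma/10+\eps})$, which is acceptable. Also by
\eqref{eq:data},
\[
 V^{19}\sum_{\fd:\ a>V^{1/3}}C_\fd\ll V^{19+(\sigma-2)/3+\eps}=V^{\theta+\eps}.
\]
So the data with $V^{1/3}<a\le V^{2/5}$ can be discarded, and
\begin{equation}\label{eq:multiplicity}
 \sum_{\fd:\ a\le V^{1/3}}\ \sum_{e\in\cE_\fd}\psi(\dot e)
 =C_1(\Lambda_0)\,\bar\psi\,V^{19}+O(V^{\theta+\eps}).
\end{equation}

\subsubsection{Overlaps}
The left side of \eqref{eq:multiplicity} differs from the sum over the
corresponding union by at most $\sum\#(\cE_{\fd_1}\cap\cE_{\fd_2})$, taken over
distinct data with $a_1,a_2\le V^{1/3}$. Put $g=\gcd(a_1,a_2)$. By
Proposition \ref{prop:shape}(3), an intersection lies in an affine space of
dimension $20$. Its elements are congruent modulo $a_1a_2/g$. By
Lemma \ref{lem:upper} it has $O(V^\eps(Vg/(a_1a_2))^{18})$ elements.

If the intersection is nonempty, then \eqref{eq:E} makes $\kappa_2$ congruent to
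a multiple of $\kappa_1$ modulo $g\Lambda_0$. Fix $\fd_1$, the divisor $g$ of
$a_1$, and a range $A\le a_2<2A$. This leaves $O(V^\eps g(A/g)^{18+\sigma})$
choices of $\fd_2$, which together contribute
\[
 O\big(V^{18+\eps}a_1^{-18}g^{1-\sigma}A^\sigma\big)=O\big(V^{55/3+\eps}a_1^{-18}\big).
\]
Summing over $g$ and $A$, and over $\fd_1$ by \eqref{eq:data}, gives
$O(V^{(55+\sigma)/3+\eps})$. This proves Theorem \ref{thm:obstructed}. \qed

\section{Exponential sums}\label{sec:exp}

This section proves the bound on nonzero frequencies used in
\S\ref{ssec:count}. We first control a sum over an arbitrary ternary lattice by
a fourth moment in one variable, and then estimate that moment. Finally we
reduce the dual sum to a ternary one. All $L^p$ norms are taken on $\bR/\bZ$.

\subsection{Ternary lattices}

\begin{lemma}\label{lem:ternary}
Let $(L,q)$ be a positive-definite even lattice of rank three, and let $N\ge2$.
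Let $g\colon L\to\mathbb C$ be supported in $0<q\le N$, with total variation at
most $1$ along every progression $w+\bZ u$. Let $(a_n)_{n\in\bZ}$ be finitely
supported and put $A(\alpha)=\sum_na_n\ee(-n\alpha)$. Then
\[
 \sum_{w\in L}g(w)\,a_{q(w)}\ll_\eps N^{3/4+\eps}\|A\|_4,
\]
with a constant independent of $L$.
\end{lemma}

\begin{proof}
Let $u$ be a shortest nonzero vector of $L$ and put $D=q(u)$. We may assume
$D\le N$. The projection of $L$ orthogonal to $u$ has minimal distance
$\gg\sqrt D$, so $O(N/D)$ cosets of $\bZ u$ meet the support of $g$.

Each such coset has a unique representative $w$ with $b=u\cdot w\in[0,2D)$. With
$n=q(w)$ we have $q(w+ku)=Dk^2+bk+n$, and on the support
$|k|\le K:=2\sqrt{N/D}$. The expression $4Dq(w)-(u\cdot w)^2$ is a
positive-definite integral binary form on $L/\bZ u$. Its value $4Dn-b^2$ on our
coset is at most $4N^2$. By (L3), each pair $(b,n)$ comes from $O(N^\eps)$
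cosets.

The Fourier transform of $k\mapsto g(w+ku)$ is $O(\min(K,|\alpha|^{-1}))$ for
$|\alpha|\le\frac12$, uniformly in $w$. So the sum to be estimated is
$O(\log N\cdot\sup_\alpha U(\alpha))$, where
\[
 U(\alpha)=\sum_{\text{cosets}}\Big|\sum_{|k|\le K}\ee(k\alpha)\,a_{Dk^2+bk+n}\Big| .
\]
Put $r(y)=\sum_na_{n+y}\overline{a_n}$. Apply Cauchy's inequality, extend the
sum to all $0\le b<2D$ and $n\in\bZ$, and open the square. This gives
\[
 U(\alpha)^2\ll\frac{N^{1+\eps}}D\sum_{0\le b<2D}\ \sum_{|k|,|k'|\le K}|r(y)|,
 \qquad y=(k-k')\big(D(k+k')+b\big).
\]
Here $y\ll N$. The value $y=0$ arises from $O(DK)$ triples $(b,k,k')$. A nonzero
value arises from $O(N^\eps)$ triples, since each factorization of $y$ leaves at
most two of them. Finally $\sum_y|r(y)|^2=\|A\|_4^4$, so
\[
 U(\alpha)^2\ll N^{1+\eps}\big(K+N^{1/2+\eps}\big)\|A\|_4^2
 \ll N^{3/2+2\eps}\|A\|_4^2 .\qedhere
\]
\end{proof}

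\subsection{A fourth moment}

We use stationary phase and van der Corput's lemma \cite[Ch.~VIII]{Stein}. The
latter says that $\int_I W\ee(\Phi)\ll\lambda^{-1/j}$ if $|\Phi^{(j)}|\ge\lambda$
on the interval $I$. Here $W$ has bounded supremum and variation, and either
$j=2$, or $j=1$ and $\Phi'$ is monotone.

\begin{lemma}\label{lem:moment}
Fix $\chi_0\in C_c^\infty(0,\infty)$. For $T>0$ and $1\le N\le T^2$, the function
\[
 A(\alpha)=\sum_{n\geq1}\chi_0(n/N)\,\ee(T\sqrt n-n\alpha)
\]
satisfies $\|A\|_4^4\ll N^2+N^{3/4}T^{3/2}$.
\end{lemma}

\begin{proof}
Put $Y=T/\sqrt N\ge1$ and $F=NY$. By Poisson summation,
\[
 A(\alpha)=N\sum_{y\in\alpha+\bZ}\int\chi_0(x)\,\ee\big(F(\sqrt x-xy/Y)\big)\,dx .
\]
For $y>0$ the phase has a single critical point $x=(Y/2y)^2$, which is
nondegenerate, and for $y\le0$ it has none. By stationary phase the integral is
\[
 F^{-1/2}W(y/Y)\,\ee(FY/4y)+O\big(F^{-3/2}(1+|y|/Y)^{-2}\big)
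\]
for a fixed $W\in C_c^\infty(0,\infty)$. Thus $A=(N/Y)^{1/2}B+O(1)$, where
\[
 B(\alpha)=\sum_{y\in\alpha+\bZ}W(y/Y)\,\ee(FY/4y).
\]

Expand $\|B\|_4^4$ in four variables $y_1,\dots,y_4\asymp Y$, and merge the sum
over $y_1$ with the integral over $\alpha$. We get a sum over the integers
\[
 i=y_1-y_3,\qquad j=y_1-y_4,\qquad k=y_1+y_2-y_3-y_4,
\]
all of size $O(Y)$, of integrals in $y_1$ over an interval of length $O(Y)$.
The amplitudes have bounded variation. The phase is $F\Phi/4$, where
$\Phi=s_1+s_2-s_3-s_4$ and $s_l=Y/y_l\asymp1$.

We claim that throughout the interval
\begin{equation}\label{eq:derivatives}
 \Delta:=Y|\Phi'|+Y^2|\Phi''|\ \gg\ \delta:=|k|/Y+|ij|/Y^2 .
\end{equation}
Put $p_l=s_1^l+s_2^l$ and $\tilde p_l=s_3^l+s_4^l$, so that
$\Delta=|p_2-\tilde p_2|+2|p_3-\tilde p_3|$. The identity $2p_3=3p_1p_2-p_1^3$
gives
\[
 2(p_3-\tilde p_3)=3\tilde p_1(p_2-\tilde p_2)
 +(p_1-\tilde p_1)(3p_2-p_1^2-p_1\tilde p_1-\tilde p_1^2).
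\]
If $p_1\le\tilde p_1$, the last factor is at most $-6s_1s_2$, so
$p_1-\tilde p_1\ll\Delta$. By symmetry this also holds if $p_1>\tilde p_1$. It
follows that $s_1s_2-s_3s_4\ll\Delta$. Now $y_1+y_2=Yp_1/(s_1s_2)$ and
$y_1y_2=Y^2/(s_1s_2)$, and similarly for $y_3,y_4$. Hence $k\ll Y\Delta$ and
$ij=y_1k-y_1y_2+y_3y_4\ll Y^2\Delta$. This proves \eqref{eq:derivatives}.

Since $\Phi$ is a rational function of bounded degree, the interval splits into
$O(1)$ pieces on each of which $\Phi'$ is monotone and one of the two terms of
$\Delta$ dominates. For $\delta\ne0$, van der Corput's lemma and the trivial
bound show that the integral is $O(Y(F\delta)^{-1/2})$. The sum of
$\delta^{-1/2}$ over these triples $(i,j,k)$ is $O(Y^3)$. There are $O(Y)$
triples with $\delta=0$. Therefore $\|B\|_4^4\ll Y^2+Y^4F^{-1/2}$, and
multiplying by $(N/Y)^2$ gives the lemma.
\end{proof}

\subsection{The dual sum}

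\begin{theorem}\label{thm:dual}
In the setting of \S\ref{sssec:setup} we have
$\sum_{w\ne0}S_w\ll V^{4/3+\eps}Z^8$, uniformly on all arcs.
\end{theorem}

\begin{proof}
Fix $0<\eps<1/100$. We prove the bound with $V^{O(\eps)}$ in place of $V^\eps$.

\emph{Truncation.} Let $4M_0$ be the length of a shortest nonzero vector of
$\Lambda$. Take a smooth partition of unity $1=\phi_0(x)+\sum_M\phi(x/M)$ on
$P$, where $M=M_0,2M_0,4M_0,\dots$, the function $\phi_0$ is supported in
$|x|\le2M_0$, and $\phi$ is supported in $1\le|x|\le4$. Insert it at $x=w_+$.

In the part with $\phi_0$ we have $|w_-|\ge2M_0$. By \eqref{eq:G} this part is
$O(V^3(Z/V)^{20})=O(Z^8)$. By \eqref{eq:G} and \eqref{eq:decay}, at a cost of
$O(1)$ we may restrict the other parts to
\[
 M\le ZV^{2/3+\eps},\qquad |w_-|\le\eta:=ZV^{-1+\eps}.
\]

\emph{The Fourier transform.} Stationary phase on the sphere
\cite[Theorem 1.2.1]{Sogge} gives, for nonzero $y\in P$,
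\[
 \int_{\bS^2}\psi(u)\,\ee(-u\cdot y)\,du=\sum_\pm b_\pm(y)\,\ee(\pm|y|),
 \qquad\partial^\alpha b_\pm(y)\ll_\alpha|y|^{-1-|\alpha|}.
\]
(For $|y|\le1$ such a decomposition is trivial.) Compute $\widehat{f_z}$ in
polar coordinates and integrate by parts once in the radius $t$:
\begin{gather*}
 \widehat{f_z}(y)=\sum_\pm\int_{V/4}^{2V}B_\pm(t,y)\,\ee(\pm t|y|)\,dt,\\
 B_\pm(t,y)=\frac{\mp1}{2\pi i|y|}\,\partial_t\big(\chi(t)\,\ee(-zt^2/2)\,t^2\,b_\pm(ty)\big).
\end{gather*}
Since $V|z|\ge1/V$, we have
$\partial_y^\alpha B_\pm\ll V|y|^{-2-|\alpha|}(|\chi'(t)|+V|z|)$. The last factor
has integral $O(Z/c)$. Taking $y=w_+/c$ and using $c\le Z$, we see that the
part of scale $M$ is $O(VZ^2M^{-2}\sup|\Sigma|)$, where
\[
 \Sigma=\sum_{w\in\Lambda\cap\mathcal B}g(w_+)\,G(w_-)\,
 \ee\Big(\frac{\bar hq(w)\pm t|w_+|}{c}\Big),
 \quad\mathcal B=\{|w_+|\le4M,\ |w_-|\le\eta\}.
\]
The supremum is over both signs, over $t\in[V/4,2V]$, and over smooth $g$
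supported in $M\le|x|\le4M$ with $|g|\le1$ and $|\nabla g|\le1/M$. There are
$O(\log V)$ scales, so it suffices to prove
\begin{equation}\label{eq:goal}
 \Sigma\ll Z^6M^2V^{1/3+O(\eps)}.
\end{equation}
By \eqref{eq:G} and $Z\ll V$ we always have $\Sigma\ll M^3$. This gives
\eqref{eq:goal} if $M\le V^{1/3}$ or $Z\ge V^{1/15}$. Assume from now on that
$M>V^{1/3}$ and $Z<V^{1/15}$. Then $M\eta\le1$ and $V\eta^2\le1$.

\emph{Few frequencies.} Let $E$ be the real span of $\Lambda\cap\mathcal B$, and
let $d=\dim E$. By (L1) and (L2), $\Sigma\ll\vol(E\cap\mathcal B)$. If $d\le2$,
this volume is $O(M^2)$. If $d\ge4$, then $E\cap P^\perp$ contains a subspace of
dimension $d-3$, and the projection of $\mathcal B$ to it has radius at most
$\eta$. The volume is then $O(M^3\eta^{d-3})=O(M^2)$.

Suppose that $d=3$ and $E$ is not positive definite. Then $E$ contains a vector
$v$ with $|v|=1$ and $|v_-|^2\ge\frac12$. The linear form $w\mapsto w\cdot v_-$
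has norm at least $\frac12$ on $E$ and is bounded by $\eta$ on $\mathcal B$. So
the volume is $O(M^2\eta)$. In all these cases \eqref{eq:goal} holds.

\emph{The ternary case.} There remains the case where $L=\Lambda\cap E$ is
positive definite of rank three. On the support of the sum we have
$M^2/4\le q(w)\le8M^2$ and
\[
 |w_+|=\sqrt{2q(w)+|w_-|^2}=\sqrt{2q(w)}+O(\eta^2/M).
\]
So replacing $|w_+|$ by $\sqrt{2q(w)}$ in the phase changes $\Sigma$ by
$O(M^3\cdot V\eta^2/M)=O(M^2)$. After this change the phase factor is
$a_{q(w)}$, where
\[
 a_n=\chi_0(n/M^2)\,\ee(\bar hn/c\pm T\sqrt n),\qquad T=\sqrt2\,t/c,
\]
and $\chi_0$ is a fixed real cutoff equal to $1$ on $[1/4,8]$.

The weight $g(w_+)G(w_-)\mathbf 1_{\mathcal B}(w)$ has total variation $O(Z)$ on
every line. Indeed, $\mathcal B$ is convex and $g$ has variation $O(1)$ on every
line. The function $|w_-|^2$ has at most two monotone pieces on a line, and by
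\eqref{eq:G} the variation of $G$ as a function of $|w_-|^2$ is
$|1+i\beta V^2|\le Z$.

We have $T\ll V$ and $T\gg V^{14/15}$, while $M\le V^{11/15+\eps}$. So
Lemma \ref{lem:moment} applies with $N=M^2$. Neither the sign nor the factor
$\ee(\bar hn/c)$ affects $\|A\|_4$. Lemma \ref{lem:ternary} now gives
\[
 \Sigma\ll M^2+ZM^{3/2+2\eps}\big(M+M^{3/8}V^{3/8}\big)
 \ll ZM^2V^{2\eps}\big(M^{1/2}+M^{-1/8}V^{3/8}\big).
\]
Since $V^{1/3}<M\le ZV^{2/3+\eps}$, the last bracket is $O(ZV^{1/3+\eps})$. This
proves \eqref{eq:goal}.
\end{proof}

\begin{thebibliography}{BGHM}

\bibitem[BK]{BK} C.~Bellotti and B.~Kerr, \emph{On the Gauss sphere problem},
arXiv:2610.29636.

\bibitem[BM]{BM} N.~Bergeron and C.~Matheus, \emph{On special Lagrangian
fibrations in generic twistor families of K3 surfaces}, appendix to
\cite{Filip}, arXiv:1703.01746.

\bibitem[Bli]{Bli} H.~F.~Blichfeldt, \emph{Notes on geometry of numbers},
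Bull. Amer. Math. Soc. \textbf{27} (1921), 150--153.

\bibitem[BGHM]{BGHM} P.~Buterus, F.~G\"otze, T.~Hille and G.~Margulis,
\emph{Distribution of values of quadratic forms at integral points},
Invent. Math. \textbf{227} (2022), 857--961.

\bibitem[CCU]{CCU} F.~Chamizo, E.~Crist\'obal and A.~Ubis, \emph{Lattice points
in rational ellipsoids}, J. Math. Anal. Appl. \textbf{350} (2009), 283--289.

\bibitem[CI]{CI} F.~Chamizo and H.~Iwaniec, \emph{On the sphere problem},
Rev. Mat. Iberoamericana \textbf{11} (1995), 417--429.

\bibitem[Che]{Chen} J.-R.~Chen, \emph{Improvement on the asymptotic formulas for
the number of lattice points in a region of the three dimensions (II)},
Sci. Sinica \textbf{12} (1963), 751--764.

\bibitem[Fil]{Filip} S.~Filip, \emph{Counting special Lagrangian fibrations in
twistor families of K3 surfaces}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{53}
(2020), 713--750; arXiv:1612.08684.

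\bibitem[HB96]{HB96} D.~R.~Heath-Brown, \emph{A new form of the circle method,
and its application to quadratic forms}, J. Reine Angew. Math. \textbf{481}
(1996), 149--206.

\bibitem[HB99]{HB99} D.~R.~Heath-Brown, \emph{Lattice points in the sphere},
Number theory in progress, Vol.~2, de Gruyter, 1999, 883--892.

\bibitem[Huy]{Huy} D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge
University Press, 2016.

\bibitem[KTZ]{KTZ} S.~Kachru, A.~Tripathy and M.~Zimet, \emph{Recounting special
Lagrangian cycles in twistor families of K3 surfaces. Or: How I learned to stop
worrying and count BPS states}, arXiv:1807.09984.

\bibitem[KY]{KY} D.~Kelmer and S.~Yu, \emph{Fourier expansions of light-cone
Eisenstein series}, J. Lond. Math. Soc. \textbf{108} (2023).

\bibitem[PSS]{PSS} I.~I.~Piatetski-Shapiro and I.~R.~Shafarevich, \emph{A Torelli
theorem for algebraic surfaces of type K3}, Izv. Akad. Nauk SSSR Ser. Mat.
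\textbf{35} (1971), 530--572.

\bibitem[Sog]{Sogge} C.~D.~Sogge, \emph{Fourier integrals in classical analysis},
Cambridge University Press, 1993.

\bibitem[Ste]{Stein} E.~M.~Stein, \emph{Harmonic analysis}, Princeton University
Press, 1993.

\bibitem[Vin]{Vin} I.~M.~Vinogradov, \emph{On the number of integer points in a
sphere}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{27} (1963), 957--968.

\end{thebibliography}
\end{document}
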